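\documentclass[twoside,a4paper,reqno,11pt]{amsart}
\usepackage[top=28mm,right=28mm,bottom=28mm,left=28mm]{geometry}
\usepackage{amsfonts, amsmath, amssymb, array, hyperref}

\renewcommand{\a}{\alpha}
\renewcommand{\l}{\lambda}
\renewcommand{\O}{\Omega}
\newcommand{\s}{\sigma}
\newcommand{\e}{\varepsilon}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\F}{\mathbb{F}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Alt}{{\rm Alt}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\LL}{{\rm L}}
\newcommand{\UU}{{\rm U}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\PSp}{{\rm PSp}}
\newcommand{\fix}{{\rm fix}}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[Affine groups with few imprimitive suborbits]{Primitive affine groups with few imprimitive suborbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

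\begin{abstract}
Let $G$ be a finite primitive permutation group of affine type and let $\kappa(G)$ be the number of orbits on which a point stabilizer acts imprimitively. The groups with $\kappa(G)=0$ are the extremely primitive affine groups, which have been classified through work of Mann, Praeger and Seress, of Burness and Thomas, and of Burness and Lee. We give a complete classification of the groups with $\kappa(G)=1$. For almost simple point stabilizers with irreducible socle, we also bound the dimension of the module by a quadratic function of $\kappa(G)$. This bound holds in all sufficiently large dimensions, natural modules excepted, and it is sharp.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $G = V{:}H$ be a finite primitive permutation group of affine type, so $V = \F_p^d$ and $H \ne 1$ is an irreducible subgroup of ${\rm GL}(V)$. Write $\kappa(G)$ for the number of orbits of $H$ on $V \setminus \{0\}$ on which $H$ acts imprimitively. Then $G$ is \emph{extremely primitive} precisely when $\kappa(G)=0$. This property was first considered by Manning \cite{Manning}. Mann, Praeger and Seress \cite{MPS} showed that an extremely primitive group must be affine or almost simple, and the almost simple examples are determined in \cite{BPS,BPS2,BT2}.

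The affine groups were classified in three steps. The examples were found in \cite{MPS}, where it is shown that there are at most finitely many others and that, under Wall's conjecture for almost simple groups, any others lie in an explicit list of candidates. Burness and Thomas \cite{BT} proved that $\kappa(G) \geqs 1$ for every candidate. Burness and Lee \cite{BL} then used results on regular orbits to remove the dependence on Wall's conjecture. The final list, with a correction in the soluble case, is given by Lee and Verret \cite{LV}.

These proofs stop once a single imprimitive orbit is known to exist. Our main result classifies the groups in which there is no second one.

\begin{theorem}\label{t:main}
Let $G = V{:}H$ be a finite primitive permutation group of affine type. Then $\kappa(G)=1$ if and only if either $G$ is $2$-transitive but not $2$-primitive, or $G$ is one of the groups in Table \ref{tab:main}.
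\end{theorem}

\begin{table}
{\small
\[
\begin{array}{rllll} \hline
 & |V| & H & \mbox{Imprimitive subdegree} & \mbox{Conditions or other subdegrees} \\ \hline
1 & 2^4 & Z_5{:}Z_4 & 10 & 5 \\
2 & 2^{2m} & D_{2r} & 2r & r = 2^m-1 \geqs 7 \mbox{ prime} \\
3 & 2^{2m} & Z_r^2{:}M & 2r & r = 2^m-1 \mbox{ prime} \\
4 & 2^{2m} & T^2 \leqs H \leqs N \wr \Sym_2 & 2(2^m-1) & \\
5 & 2^{2m} & \LL_m(2).2 & 2(2^m-1) & m \geqs 3 \\
6 & q^{2m} & \O_{2m}^{\e}(q),\, {\rm O}_{2m}^{\e}(q) & (q^m-\e)(q^{m-1}+\e) & m \geqs 2,\ q \geqs 4 \mbox{ even} \\
7 & q^8 & \Sp_6(q) & (q^4-1)(q^3+1) & q \geqs 4 \mbox{ even} \\ \hline
8 & 3^5 & \LL_2(11) & 110 & 11,\, 11,\, 55,\, 55 \\
9 & 2^8 & \Alt_9 & 135 & 120 \\
10 & 2^9 & \LL_3(2) \wr \Sym_2 & 294 & 49,\, 168 \\
11 & 2^9 & \LL_3(4) \leqs H \leqs {\rm P\Gamma L}_3(4) & 210 & 21,\, 280 \\
12 & 2^{10} & \LL_5(2) & 868 & 155 \\
13 & 2^{10} & {\rm M}_{12}.2 & 132 & 396,\, 495 \\
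14 & 2^{10} & {\rm M}_{22},\, {\rm M}_{22}.2 & 770 & 22,\, 231 \\
15 & 2^{14} & G_2(3) & 4368 & 378,\, 378,\, 3888,\, 7371 \\
16 & 2^{15} & \LL_6(2) & 18228 & 651,\, 13888 \\
17 & 2^{16} & \O_{10}^{+}(2) & 63240 & 2295 \\
18 & 2^{22} & {\rm Co}_2 & 2049300 & 2300,\, 46575,\, 476928,\, 1619200 \\
19 & 2^{27} & E_6(2) & 69193488 & 139503,\, 64884736 \\ \hline
\end{array}
\]}
\caption{The simply primitive affine groups with $\kappa(G)=1$}
\label{tab:main}
\end{table}

In rows 2--5, $V$ is the direct sum of two subspaces interchanged by $H$. In row 3, $H \leqs {\rm \Gamma L}_1(2^m) \wr \Sym_2$ and $M$ acts irreducibly on $Z_r^2$. In row 4, $T$ is one of $\LL_m(2)$ ($m \geqs 3$), $\Sp_m(2)'$ ($m \geqs 4$), $\Alt_7$ ($m=4$) or $\UU_3(3)$ ($m=6$), and $N$ is its normalizer in ${\rm GL}_m(2)$. In row 5, $V$ is the sum of the natural module and its dual. The module is the natural one in row 6 and a spin module in rows 7, 9 and 17. The $2$-transitive groups in the theorem are known by Hering's theorem (see \cite[Appendix 1]{Lie}).

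In particular, every candidate in \cite[Table 1]{BT} has at least two imprimitive suborbits, except for $2^{27}{:}E_6(2)$, which has exactly one. Our second result applies to all values of $\kappa(G)$.

\begin{theorem}\label{t:dim}
There is an absolute constant $n_0$ with the following property. Let $G = V{:}H$, where $H$ is almost simple and its socle $T$ is irreducible on $V$. Let $n$ be the dimension of $V$ over ${\rm End}_T(V)$, set $\kappa = \kappa(G)$ and assume $n \geqs n_0$. Then either $T$ is classical and $V$ is its natural module (up to automorphisms), or $T$ is alternating and $V$ is its fully deleted permutation module over $\F_2$, or
\[
n \leqs (\kappa+2)(2\kappa+3).
\]
Equality holds when $H = \LL_{2\kappa+4}(2)$ and $V$ is the exterior square of the natural module.
\end{theorem}

Rows 18 and 19 show that the condition $n \geqs n_0$ cannot be omitted. We have not computed a value for $n_0$.

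Our main tool in the defining characteristic is Kempf's theory of instability \cite{Kempf}. The stabilizer of an unstable vector lies in a canonical parabolic subgroup, so it is almost never maximal, and the numerical invariant underlying Hesselink's stratification \cite{Hess} distinguishes the resulting orbits. This extends the use of highest weight vectors in \cite[Section 4]{MPS} and of nilpotent elements in \cite[Section 4]{BT}. In other characteristics we refine the counting argument of \cite[Lemma 4.1]{MPS}, using bounds of Guralnick and Saxl \cite{GS} as in \cite{BL}. The proofs depend on the classification of finite simple groups and on published tables, but not on any new machine computation. Unattributed data on maximal subgroups and characters come from \cite{BHR,ATLAS,BAtlas}.

\section{Preliminaries}\label{s:prel}

Call a nonzero vector $v \in V$ \emph{good} if $H_v$ is maximal in $H$, and \emph{bad} otherwise. Thus $\kappa(G)$ is the number of orbits of bad vectors. A \emph{primitive degree} of $H$ is the index of a core-free maximal subgroup.

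\begin{lem}\label{l:basic}
Let $v$ be a good vector.
\begin{itemize}
\item[{\rm (i)}] $H$ is faithful on $v^H$, so every nontrivial normal subgroup of $H$ is transitive on $v^H$.
\item[{\rm (ii)}] If $Y$ is a proper nonzero $H_v$-invariant subspace of $V$, then every element of $H$ stabilizing $Y$ fixes $v$.
\item[{\rm (iii)}] If $H$ is almost simple with socle $T$, then $T_v$ is nontrivial and self-normalizing in $T$.
\end{itemize}
\end{lem}

\begin{proof}
The fixed space of a nontrivial normal subgroup is $H$-invariant, hence zero, which gives (i). The stabilizer of $Y$ is a proper subgroup containing $H_v$, which gives (ii). In (iii), $T_v \ne 1$ by the O'Nan--Scott theorem, and so $N_H(T_v)=H_v$.
\end{proof}

Suppose $H$ acts semilinearly on $V$ over a field $E$, with $\dim_E V \geqs 2$. By (ii), \emph{an eigenvector of an element of $H$ with eigenvalue other than $1$ is bad}. We use this repeatedly.

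Let $k$ be the algebraic closure of $E$, set $\bar{V} = V \otimes_E k$ and let $F$ be the Frobenius map on $\bar{V}$ with fixed points $V$. Suppose that $H$ and $F$ preserve a decomposition $\bar{V} = A_1 \otimes \cdots \otimes A_s$, possibly permuting the factors. The \emph{supports} of $v$ are the smallest subspaces $X_j \leqs A_j$ with $v \in X_1 \otimes \cdots \otimes X_s$. The multiset of their dimensions is constant on $H$-orbits. Applying (ii) with $Y = V \cap (X_1 \otimes \cdots \otimes X_s)$ gives the following.

\begin{lem}\label{l:tensor}
If $v$ is good and $X_j \ne A_j$ for some $j$, then every element of $H$ that stabilizes all the supports of $v$ fixes $v$.
\end{lem}

\begin{lem}\label{l:orth}
Let $V$ be an orthogonal space of even dimension $n \geqs 4$ over $\F_q$, with $q$ even. Suppose the socle $S$ of $H$ is $\O(V) \ne \O_4^+(2)$, or that $n=8$ and $S = \Sp_6(q)$ acts on its spin module. If $q=2$ then $\kappa(G)=0$. If $q>2$ then $\kappa(G) \geqs 1$, with equality if and only if $H \leqs {\rm O}(V)$.
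\end{lem}

\begin{proof}
The $S$-orbits on nonzero vectors are the level sets of the quadratic form (see \cite[Lemma 2.9]{Lie} for the spin module). A nonsingular vector has stabilizer $\Sp_{n-2}(q)$ or $G_2(q)$, which is maximal in $S$. So the nonsingular vectors are all good if and only if $H$ preserves every level set. The stabilizer of a singular point is transitive on its nonzero vectors and is maximal in $S$ when $q=2$. So the singular vectors are good if and only if $q=2$.
\end{proof}

Now assume $H$ is almost simple with irreducible socle $T$. Let $\MM(H)$ be the set of core-free maximal subgroups of $H$, let $\fix(M)$ be the fixed space of $M \in \MM(H)$, and let $\delta$ be the largest $\F_p$-dimension of such a space. As in \cite[Lemma 4.1]{MPS}, the number of good vectors is
\[
f(H) = \sum_{M \in \MM(H)} (|\fix(M)|-1) \leqs |\MM(H)|\,(p^{\delta}-1),
\]
and a conjugacy class of subgroups $M$ contributes $|\fix(M)|-1$ orbits. Clearly
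\begin{equation}\label{e:count}
|V|-1 \leqs \kappa(G)\,|H| + f(H).
\end{equation}
Each $M \in \MM(H)$ is $6$-generated by \cite{BLS}, so $|\MM(H)| \leqs |H|^6$. Let $\a$ be the least integer such that $T$ is generated by $\a$ conjugates of any given element of prime order.

\begin{lem}\label{l:fix}
We have $\delta \leqs (1-1/\a)d/2$. Moreover, if $M \in \MM(H)$ and $x \in M \cap T$ has prime order $r$, then either $\dim \fix(M) \leqs \frac{1}{2}\dim C_V(x)$, or $M$ contains a Sylow $r$-subgroup of $T$.
\end{lem}

\begin{proof}
If $x$ lies in two distinct conjugates $M,M'$, then $\fix(M) \oplus \fix(M') \leqs C_V(x)$. This happens whenever $x \in M$ and $r$ divides $|H:M|$. It also happens for some $x \in T$ of prime order, because $T$ is neither regular nor a Frobenius group on $H/M$. Finally, $\dim C_V(x) \leqs (1-1/\a)d$ by irreducibility.
\end{proof}

\section{Proof of Theorem \ref{t:main}: reduction to almost simple stabilizers}\label{s:red}

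The theorem is clear for $2$-transitive groups. In this section we assume that $\kappa(G)=1$ and that there is a good vector. Let $B$ be the bad orbit and let $S$ be the socle of $H$. By Lemma \ref{l:basic}(i), $H$ is a primitive permutation group. So either $S$ is an elementary abelian minimal normal subgroup, regular on each good orbit, or $S$ is a direct product of isomorphic nonabelian simple groups.

\begin{prop}\label{p:inhom}
If $V$ is not a homogeneous $S$-module, then $G$ is in one of rows 2--5 of Table \ref{tab:main}. All of these groups have $\kappa(G)=1$.
\end{prop}

\begin{proof}
If $v$ is good then $H = SH_v$, so $H_v$ permutes the homogeneous components transitively and $v$ projects nontrivially onto each of them. The number of nonzero projections is constant on orbits. Hence there are two components $V_1,V_2$, we have $B = (V_1 \cup V_2) \setminus \{0\}$, and every $v=(v_1,v_2)$ with $v_1,v_2 \ne 0$ is good. Since $S$ is transitive on $v^H$ and $B$ is an orbit, $S$ is transitive on $V_i \setminus \{0\}$.

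Suppose $S$ is an $r$-group. It induces $Z_r$ on $V_i$, so $|V_i| = r+1$ and $|S| \in \{r,r^2\}$. Here $r$ is odd: a normal subgroup $Z_2$ would act as scalars, and a group acting irreducibly on $Z_2^2$ cannot preserve a pair of subgroups of order $2$. Thus $r = 2^m-1$. If $|S|=r^2$ we obtain row 3, where $S$ is regular and $H$ is primitive on the vectors outside $B$. If $|S|=r$, then $H = Z_r{:}Z_e$ is a Frobenius group with $C_V(S)=0$, so a complement fixes $|V|^{1/e}$ vectors. There are therefore $r(|V|^{1/e}-1)$ good vectors, and this equals $r^2$ if and only if $e=2$. This is row 2.

Now suppose $S$ is nonabelian. By Hering's theorem, it induces on $V_1$ a simple group $T$ of the form ${\rm SL}_m(q)$, $\Sp_m(q)'$, $G_2(q)'$ or $\Alt_7$ (with $q=2$), where $\F_q = {\rm End}_S(V_1)$. So $S = T$ or $T^2$. Choose $v_1,v_2$ fixed by a common Sylow $p$-subgroup of $S$. If $q>2$, its normalizer stabilizes $\F_qv_1 \oplus \F_qv_2$ and moves $v_1$, contrary to Lemma \ref{l:basic}(ii). Hence $q=2$.

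If $S = T^2$ we obtain row 4. Conversely, each such $T$ is primitive on $V_1 \setminus \{0\}$, so $H$ is primitive in its product action on the vectors outside $B$. If $S=T$, then $V_2 \not\cong V_1$ is a twist of $V_1$ by an automorphism, so $T$ is $\LL_m(2)$, $\Alt_6$ or $\Alt_7$. For $\LL_m(2)$, the vectors outside $B$ are the incident and the non-incident point-hyperplane pairs, and both stabilizers are maximal in $\LL_m(2).2$. This is row 5. For $\Alt_6$ and $\Alt_7$ there is a $T$-orbit outside $B$ of length $180$ and $105$, respectively, and this is not a primitive degree of $H$.
\end{proof}

\begin{prop}\label{p:hom}
If $V$ is a homogeneous $S$-module, then either $H$ is almost simple and $S$ is irreducible, or $G$ is in row 1, row 10, or row 6 with $(m,\e)=(2,+)$. The groups in these rows have $\kappa(G)=1$.
\end{prop}

\begin{proof}
First assume $S$ is abelian. Then $S = Z_r$ and $H = Z_r{:}Z_e$, where $e>1$ divides $r-1$. A complement acts faithfully by automorphisms on the field generated by $S$ in ${\rm End}(V)$, so it fixes a nonzero vector. Thus $V = \F_{p^d}$, $H \leqs {\rm \Gamma L}_1(p^d)$ and $r$ is a primitive prime divisor of $p^d-1$. Put $Q = p^{d/e}$ and $|B| = re'$. Then
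\[
Q^e-1 = r(Q-1+e'),
\]
and so $Q-1$ divides $e'$. If $e$ is prime, then $e'=e$ and $Q \in \{2,e+1\}$. By parity $e=2$, so $r \leqs 2$, which is absurd. So $e$ is composite. For each prime divisor $\ell$ of $e$, there are $r(Q^{\ell}-Q)$ vectors whose stabilizer has index $\ell$ in a complement. They form $B$, so $Q^{\ell}-Q = \ell = e'$ and $Q=\ell=2$. Now $4$ divides $e$ and $2^e-1 = 3r$, so $(r,e) = (5,4)$. This is row 1.

Next assume $S$ is nonabelian. Write $V = W \otimes_E E^c$, where $W$ is an irreducible $S$-module and $E = {\rm End}_S(W)$. A good vector generates $V$ as an $S$-module, so all tensors of rank less than $c$ are bad, and hence $c \leqs 2$. Suppose $c=2$, so that tensors of rank $2$ are good. Take an involution $t \in S$ and $w \in W$ with $w,w^t$ independent. Lemma \ref{l:tensor}, applied to $v = (w,w^t)$ and $t$, gives $\dim_E W=2$. Then $S$ is simple and $S_v=1$, contrary to Lemma \ref{l:basic}(iii). So $S$ is irreducible.

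Write $S = T_1 \times \cdots \times T_s$ and assume $s \geqs 2$. Then $V = W_1 \otimes_E \cdots \otimes_E W_s$, say with dimensions $n_1 \leqs \cdots \leqs n_s$. For $2 \leqs r \leqs n_1$, an involution $t \in T_1$ acts nontrivially on some invariant $r$-space $X_1 \leqs W_1$, and $t$ moves every tensor with first support $X_1$. So by Lemma \ref{l:tensor} there is a bad tensor of each type $(r,\ldots,r,1,\ldots,1) \ne (n_1,\ldots,n_s)$ with at least two entries equal to $r$, where the type lists the dimensions of the supports. If $n_1=2$, then $T_1 = {\rm SL}_2(q)$ with $q \geqs 4$ even, and there is also a bad pure tensor, namely an eigenvector. Since $\kappa(G)=1$, it follows that $s=2$ and $n_1=n_2 \in \{2,3\}$.

If $n_1=2$ then $S = \O_4^+(q)$ and Lemma \ref{l:orth} applies. If $n_1=3$, then the pure tensors are good, so no element of $T_1$ has an eigenvalue in $E \setminus \{1\}$. Hence $p=2$, and as $T_1$ is $\LL_3(q)$ or $\UU_3(q)$ we must have $T_1 = \LL_3(2)$. So $V$ is the space of $3 \times 3$ matrices over $\F_2$, on which the $S$-orbits are given by rank. The matrices of rank $1$ are good if and only if $H = \LL_3(2) \wr \Sym_2$, and those of rank $3$ are then good as well. This is row 10.
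\end{proof}

From now on, $H$ is almost simple with irreducible socle $T$. We set $E = {\rm End}_T(V)$ and $n = \dim_E V$, so $H$ acts semilinearly over $E$. In Sections \ref{s:odd}--\ref{s:two} we determine the groups with $\kappa(G) \leqs 1$, writing $B$ for the set of bad vectors. Together with the reduction in \cite{MPS}, this also gives another proof of the main theorems of \cite{BL,BT}.

\section{Proof of Theorem \ref{t:main}: $p$ odd}\label{s:odd}

Assume $p$ is odd and $\kappa(G) \leqs 1$, and let $t \in T$ be an involution. The nonzero vectors in its $(-1)$-eigenspace $[V,t]$ are bad. Each $v \in B$ is inverted by at most $|H_v|$ conjugates of $t$, so $|t^H|\,(|[V,t]|-1) \leqs |H|$. That is,
\begin{equation}\label{e:inv}
|[V,t]| \leqs |C_H(t)|+1.
\end{equation}
By \cite{MSW}, $T$ is generated by three involutions, unless $T = \UU_3(3)$, when four suffice. So $\dim_E [V,t] \geqs n/3$ for some $t$ (or $n/4$ if $T = \UU_3(3)$).

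\begin{prop}\label{p:form}
The group $T$ does not preserve a nondegenerate symmetric or Hermitian form on the $E$-space $V$.
\end{prop}

\begin{proof}
Suppose it does. Then $H$ acts by semisimilarities, and each $[V,t]$ is nondegenerate of even dimension. It cannot contain both isotropic and non-isotropic nonzero vectors. So the form is symmetric and every $[V,t]$ is an anisotropic plane. Hence $n \leqs 6$ (or $n \leqs 8$ if $T = \UU_3(3)$) and all singular vectors are good. Moreover the quadratic form takes every nonzero value on the orbit $B$, so $|H:T| \geqs |E|-1$.

If $n$ is odd, then semisimilarities preserve the square class of a value of the form, which is a contradiction. So $n$ is even. By \cite{HM,Lub}, either $T$ is $\LL_2(q)$, $\LL_4(q)$ or $\UU_4(q)$ in characteristic $p$, acting on a twisted tensor square or on the exterior square of the natural module, or $T$ is one of $\Alt_5$, $\Alt_7$, $\LL_2(7)$, $\UU_4(2)$. In the first case a highest weight vector is a singular eigenvector with an eigenvalue other than $1$, so it is bad. In the second case $E=\F_3$ and $H = T.2$. An involution in $H \setminus T$ then multiplies the form by $-1$, so its $(-1)$-eigenvectors are singular and bad.
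\end{proof}

\begin{prop}\label{p:oddcross}
If $T$ is not of Lie type in characteristic $p$, then $G$ is the group in row 8, and this group has $\kappa(G)=1$.
\end{prop}

\begin{proof}
By \eqref{e:inv} we have $|V| \leqs |H|^3$ (or $|H|^4$ for $\UU_3(3)$). The fully deleted permutation modules are excluded by Proposition \ref{p:form}, and any other nontrivial irreducible module for $\Alt_m$ with $m \geqs 15$ has dimension at least $m(m-5)/4$ by \cite[Theorem 7]{James}. With the lower bounds on degrees in \cite{Jansen,LS} for the other simple groups, this gives $d \leqs 250$. So $V$ appears in the tables of Hiss and Malle \cite{HM}.

Discard the modules that carry a symmetric or Hermitian form. Among those that remain, \eqref{e:inv} and the lower bound on $\dim_E[V,t]$ can hold only when $T$ is one of
\[
\LL_2(q),\ \UU_3(3),\ \UU_3(4),\ \UU_4(2),\ \UU_5(2),\ \UU_7(2),\ \PSp_6(3),\ {}^2F_4(2)',\ {\rm M}_{11},\ {\rm M}_{12}.
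\]
For these groups we read off $\dim_E [V,t]$ from the Brauer character. We find that \eqref{e:inv} holds for all involutions $t \in T$ only if $(T,|V|)$ is $(\UU_3(3),5^7)$, $(\UU_5(2),3^{10})$, $({\rm M}_{11},3^5)$ or $(\LL_2(11),3^5)$.

In the first case $H=T$, $|\MM(H)| = 190$ and $\delta \leqs 3$, contrary to \eqref{e:count}. In the second, let $t$ be one of the $165$ transvections of $T$, so $\dim [V,t]=8$. Any other transvection commuting with $t$ inverts a nonzero vector of the plane $C_V(t)$. Hence $|B| \leqs 165 \cdot 8 < 3^8-1$, a contradiction. For ${\rm M}_{11}$, the orbit lengths are $22,220$ or $110,132$ (see \cite{Lie}), and none of them is a primitive degree.

In the last case $H=T$ and we may take $V$ to be the quotient of $\F_3^{11}$ by the ternary Golay code, with $T$ permuting the coordinates $2$-transitively. The code is perfect, so the orbits are represented by $\pm e_1$, $\pm(e_1+e_2)$ and $e_1-e_2$. The stabilizers are $\Alt_5$, $D_{12}$ and $\Sym_3$, and only the last is non-maximal.
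\end{proof}

\section{Proof of Theorem \ref{t:main}: defining characteristic}\label{s:def}

Here $T = \bar{H}_{\s}/Z(\bar{H}_{\s})$ is of Lie type over $\F_q$ in characteristic $p$, where $\bar{H}$ is a simply connected simple algebraic group and $\s$ is a Steinberg endomorphism. This excludes $\Sp_4(2)'$, $G_2(2)'$ and ${}^2F_4(2)'$, which are treated in Section \ref{s:two}, and ${}^2G_2(3)' \cong \LL_2(8)$ with $p=3$, which is covered by Proposition \ref{p:oddcross}. In characteristic $2$ we replace type $B$ by type $C$. By \cite{St1}, $\bar{V}$ is an irreducible $\bar{H}$-module.

Let $U$ be a Sylow $p$-subgroup of $T$, so $C_V(U)$ is the $E$-span of a highest weight vector. Call a nonzero vector \emph{parabolic} if it is fixed by a conjugate of $U$. The parabolic vectors form an $H$-invariant set, and they are all bad unless $N_T(U)$ acts trivially on $C_V(U)$.

Suppose $p$ is odd. If $\bar{V}$ is self-dual, then the invariant form is symmetric, because its sign is the scalar by which a certain element of $Z(\bar{H}_{\s})$ acts \cite[Lemma 79]{St2}. If $\bar{V}$ is not self-dual and $T$ is twisted, then $V$ carries a Hermitian form. So by Proposition \ref{p:form}, the three propositions below need only be proved, for odd $p$, when $\bar{V}$ is not self-dual and $T$ is untwisted of type $A_{\ell}$ ($\ell \geqs 2$), $D_{\ell}$ or $E_6$.

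By Steinberg's tensor product theorem, $\bar{V} = A_1 \otimes \cdots \otimes A_s$, where the $A_j$ are twists of nontrivial restricted modules. For $p=2$ and types $C_{\ell}$ and $F_4$ we use the refinement in \cite[Section 11]{St1}. Each factor is then a twist of a module whose highest weight is supported on the short simple roots, or of the spin module for $C_{\ell}$ with $\ell \geqs 3$. The factorization is unique, so it is preserved by $H$ and $F$.

Suppose $s \geqs 2$. Each cycle of $F$ on the factors gives a rational structure on its members, and $U$ fixes a complete rational flag in each. So we can choose bases $u_{j,1},u_{j,2},\ldots$ of the $A_j$, matched up by $F$, whose flags are $U$-invariant. For $r \leqs \min_j \dim A_j$, the vectors
\[
v_r = \sum_{i=1}^{r} u_{1,i} \otimes \cdots \otimes u_{s,i}, \qquad w = \sum_{j=1}^{s} u_{1,1} \otimes \cdots \otimes u_{j,2} \otimes \cdots \otimes u_{s,1}
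\]
lie in $V$ and have $U$-invariant supports. Parabolic vectors are pure tensors. So by Lemma \ref{l:tensor}, $v_r$ is bad for $r \geqs 2$, unless every $A_j$ has dimension $r$.

\begin{prop}\label{p:tensor}
If $s \geqs 2$, then $\kappa(G) \geqs 2$ unless $T = \O_4^-(q_0)$ and $V$ is its natural module, with $q_0$ even, or $G$ is in row 11. The groups in row 11 have $\kappa(G)=1$.
\end{prop}

\begin{proof}
By considering $v_2$ and $v_3$, we may assume that either every $A_j$ has dimension $3$ and $T = \LL_3(q)$ or $\UU_3(q)$, or $p=2$, $T = \LL_2(q)$ and every $A_j$ has dimension $2$.

Suppose $s \geqs 3$. Contracting $w$ with the linear forms on one factor gives a $2$-space containing exactly one line of pure tensors, whereas for $v_2$ there are two such lines. So $w \notin v_2^H$, and $w$ determines the line $Ev_1$. This line is $U$-invariant, so $w$ is bad by Lemma \ref{l:basic}(ii). This settles the case of $3$-dimensional factors.

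For $\LL_2(q)$ with $s \geqs 3$ we are also done, unless parabolic vectors are good. In that case $V$ is the Steinberg module, which consists of the even subsets of the projective line, and $q \geqs 8$. A $4$-set with cross-ratio outside $\F_4$ has stabilizer $Z_2^2$ in $T$, so it is bad by Lemma \ref{l:basic}(iii). The complement of a $3$-set has stabilizer $\Sym_3$ in $T$. It is bad because the normalizer in $T$ of a subgroup of order $3$ has order $2(q \pm 1)>6$.

Now suppose $s=2$. Up to automorphisms, $\bar{V}$ is $W \otimes W^{(p^i)}$ or $W \otimes (W^*)^{(p^i)}$, where $W$ is the natural module and $1<p^i<q$. If $T = \LL_2(q)$ and $q = 2^{2i}$, we have the natural module for $\O_4^-(2^i)$. For other $i$ we have $E = \F_q$, and $u_{1,1} \otimes u_{2,1}$ and $u_{1,1} \otimes u_{2,2}$ can be taken to be eigenvectors for a split torus, with nontrivial characters $x^{1 \pm 2^i}$. Only the first is parabolic, so $\kappa(G) \geqs 2$.

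If $\dim W=3$, then $v_2$ is bad, so we may assume $N_T(U)$ acts trivially on $C_V(U)$. This forces $T = \LL_3(4)$ and $\bar{V} = W \otimes W^{(2)}$. Then $V$ is the space of Hermitian forms and $H \leqs {\rm P\Gamma L}_3(4)$. The $T$-orbits are given by rank, and the forms of rank $1$ and $3$ have maximal stabilizers.
\end{proof}

Now assume $s=1$. After twisting by an automorphism of $T$, we have $\bar{V} = L(\l)$ with $\l$ restricted. For $p=2$ and types $C_{\ell}$ and $F_4$, the weight $\l$ is supported on short simple roots or is the spin weight. We then use the fact that, in the former case, $\bar{V}$ stays irreducible and restricted for the subgroup of type $D$ generated by the short root subgroups (see \cite{St1} and \cite[Theorem 4.1]{Seitz}). For simply laced groups, a restricted module has the same set of weights as in characteristic zero \cite{Premet}. We say that a weight, or a set of weights, is \emph{$\s$-stable} if it is invariant under the diagram symmetry defined by $\s$. No nonzero weight is $\s$-stable for the Suzuki and Ree groups.

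\begin{prop}\label{p:twisted}
If $s=1$ and $\l$ is not $\s$-stable, then $\kappa(G) \geqs 2$.
\end{prop}

\begin{proof}
Here $p=2$ and $T$ is twisted. Some $\s$-orbit of simple roots carries both labels $0$ and $1$, so $N_T(U)$ acts nontrivially on $C_V(U)$ and parabolic vectors are bad. It suffices to find a non-parabolic eigenvector with an eigenvalue other than $1$.

Take a $\s$-stable maximal torus on whose character group $X$ the map $\s$ acts as $q_0\gamma$, where $\gamma$ is an isometry and $q_0=q$ (or $q_0 = \sqrt{q}$ for Suzuki and Ree groups). We choose $\gamma$ of the same order as the diagram symmetry, so that all weight spaces are defined over $E$. Let $v \in V$ have weight $\chi$. The finite torus acts nontrivially on $Ev$ unless $\chi \in (q_0\gamma-1)X$. If $v$ is parabolic, then the stabilizer $P$ of $kv$ in $\bar{H}$ contains a $\s$-stable Borel subgroup. Then $P \cap \s(P)$ is parabolic, so $\chi$ and $\gamma\chi$ lie in a common closed chamber. It remains to choose $\gamma$ and $\chi$ so that neither of these things happens.

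For ${}^2A_{\ell}$ and ${}^2E_6$, take $\gamma=-1$ and $\chi=\l$, noting that $\l \notin (q+1)X$. For ${}^2D_{\ell}$, let $\gamma$ negate the last three coordinates and take $\chi=\l$. Its last coordinate is $\pm\frac{1}{2}$, so $\chi \notin (q\gamma-1)X$, and the root $e_{\ell-2}+e_{\ell-1}$ separates $\chi$ from $\gamma\chi$. For ${}^3D_4$, let $\gamma$ have order $3$ with no nonzero fixed vector, and take $\chi=\l$. Then $(\chi,\gamma\chi)<0$. Also $\|\l\|^2 \in \{1,3,5,9\}$, while the squared lengths in $(q\gamma-1)X$ are multiples of $q^2+q+1$.

For ${}^2B_2$ and ${}^2F_4$ we have $q \geqs 8$, and we use the standard torus. The shortest nonzero elements of $X$ form one orbit of the Weyl group, and they are weights of $\bar{V}$. They are not in $(q_0\gamma-1)X$, since $q_0-1>1$. As $\gamma$ has trace $0$, the sum of $(\chi,\gamma\chi)$ over this orbit is $0$. The dominant member contributes a positive term, so $(\chi,\gamma\chi)<0$ for some $\chi$.
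\end{proof}

We may now assume $\l$ is $\s$-stable, so $E = \F_q$. Let us recall Kempf's theorem \cite[Theorem 3.4]{Kempf}. Suppose $v \ne 0$ is \emph{unstable}, which means that $0$ lies in the closure of its $\bar{H}$-orbit. For a nontrivial cocharacter $y$, divide the least $y$-weight occurring in $v$ by $\|y\|$. This ratio attains a positive maximum $b(v)$. All maximizing cocharacters define the same proper parabolic subgroup $P(v)$, and every maximal torus of $P(v)$ contains one of them. Both $b(v)$ and $P(v)$ depend only on $kv$, and they are equivariant for semilinear maps that normalize the image of $\bar{H}$ and preserve the norm. By Steinberg's theorems, $F$ and the elements of $H$ are such maps.

Fix a $\s$-stable maximal torus $\bar{S}$ in a $\s$-stable Borel subgroup. Call a $\s$-stable set $\Sigma$ of weights of $\bar{V}$ \emph{admissible} if no root lies in the linear span of the differences of its elements, and the distance $b(\Sigma)$ from $0$ to its convex hull is positive.

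\begin{lem}\label{l:kempf}
If $\Sigma$ is admissible, then there is an unstable $v \in V$ with $b(v) = b(\Sigma)$, and $v$ is bad if $b(\Sigma)<\|\l\|$. So distinct values $b(\Sigma)<\|\l\|$ give distinct orbits of bad non-parabolic vectors.
\end{lem}

\begin{proof}
Since $\Sigma$ is $\s$-stable, some $v \in V$ has nonzero components in exactly the weights of $\Sigma$, and $v$ is unstable. Let $\bar{S}_0$ be the largest subtorus of $\bar{S}$ on which these weights agree. It stabilizes $kv$, so $\bar{S}_0 \leqs P(v)$. No root vanishes on $\bar{S}_0$, so $\bar{S}$ is the only maximal torus containing it, and thus $\bar{S} \leqs P(v)$. We can therefore compute $b(v)$ inside $\bar{S}$, which gives $b(\Sigma)$. In particular, $b(v) = \|\l\|$ for parabolic vectors.

Now $P(v)$ is $\s$-stable and normalized by $H_v$. Its normalizer in $H$ is a proper subgroup containing a conjugate of $U$. So if $v$ is good, then it is parabolic.
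\end{proof}

\begin{prop}\label{p:restricted}
If $s=1$ and $\l$ is $\s$-stable, then $\kappa(G) \geqs 2$ unless $T$ is transitive on $V \setminus \{0\}$, or Lemma \ref{l:orth} applies, or $G$ is in row 12, 16, 17 or 19. The groups in these rows have $\kappa(G)=1$.
\end{prop}

\begin{proof}
We may exclude the natural modules for types $A$, $C$ and $G_2$, where $T$ is transitive. We may also exclude the orthogonal modules for type $D$ (including $A_3 = D_3$, and up to triality) and the spin module for $C_3$. Write $\omega_i$ for the fundamental weights and give the short roots squared length $2$. By a \emph{value} we mean a number $b(\Sigma)^2<\|\l\|^2$ with $\Sigma$ admissible.

\smallskip
\noindent \emph{Case 1: $p=2$.} Parabolic vectors are bad if $q>2$. So it suffices to find two values, or one value if $q>2$.

For $G_2$ we have $q>2$, and a short root is a non-extremal weight of the modules of dimension $14$ and $64$. For the spin module of $C_{\ell}$ with $\ell \geqs 4$, two weights differing in $j$ coordinates form an admissible set if $3 \leqs j<\ell$. This gives two values for $\ell \geqs 5$ and one for $\ell=4$.

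In the other cases, start with $\nu=\l$. While exactly one simple root has positive inner product with $\nu$, reflect $\nu$ in that root. We reach a $\s$-stable weight $\nu$ for which there are at least two such simple roots $\beta_i$, each with label $1$. Let $\Sigma_1$ be the set of weights $\nu-\beta_i$. The span of their differences consists of vectors of height $0$, so it contains no root. If $\nu=\l$, then the $\beta_i$ are short and $\|\l-\sum c_i\beta_i\|^2 = \|\l\|^2-2+\|\sum c_i\beta_i\|^2$ whenever $\sum c_i=1$. If $\nu \ne \l$, then the $\beta_i$ are mutually orthogonal, and $\|\l\|^2-b(\Sigma_1)^2$ is $1$, $\frac{4}{3}$ or $\frac{3}{2}$, according as there are two short roots, three roots, or one root of each length. So $\Sigma_1$ gives a value with
\[
\|\l\|^2-2 < b(\Sigma_1)^2 < \|\l\|^2;
\]
it is positive because of the modules we have excluded.

Let $\mu$ be the minimal nonzero dominant weight congruent to $\l$ modulo the lattice spanned by the short roots. It is a $\s$-stable weight of $\bar{V}$. If $\mu \ne \l$, then $\|\mu\|^2 \leqs \|\l\|^2-2$ is a second value. So we may assume that $\l$ is the highest short root, or that $\l$ is minuscule and $\bar{H}$ is simply laced.

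Suppose $\l$ is the highest short root. In simply laced types of rank at least $3$, the value from $\Sigma_1$ is $1$ or $\frac{2}{3}$, and the set of simple roots gives a value at most $\frac{1}{5}$. For $C_{\ell}$ with $\ell \geqs 4$, the value from $\Sigma_1$ is $1$, and the first two simple roots give $\frac{1}{2}$. This leaves $A_2$, $C_3$ and $F_4$.

Suppose $\l$ is minuscule and $\|\l\|^2>\frac{4}{3}$. The value from $\Sigma_1$ is $\|\l\|^2-1$, and we find an admissible triple with value $\|\l\|^2-\frac{4}{3}$. For $(A_{\ell},\omega_2)$ and its dual, take the weights $e_1+e_2$, $e_3+e_4$, $e_5+e_6$ or their negatives. In all other cases there are three mutually orthogonal $\s$-stable roots $\gamma_i$ with $(\l,\gamma_i)=1$, and we take the weights $\l-\gamma_i$. A root $\sum c_i\gamma_i$ has $2c_i \in \mathbb{Z}$ and $\sum c_i^2=1$, so $\sum c_i \ne 0$ and the triple is admissible.

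We are left with $q=2$ and $T$ untwisted. Up to graph automorphisms, $(\bar{H},\l)$ is one of
\[
(A_4,\omega_2),\ (A_5,\omega_2),\ (D_5,\omega_5),\ (E_6,\omega_1),\ (C_4,\omega_4),
\]
or $\l$ is the highest short root of $A_2$, $C_3$ or $F_4$. In each case we already have one unstable bad orbit.

In the first four cases $H=T$, and the orbits are those in rows 12, 16, 17 and 19 (see \cite[Lemma 2.9]{Lie} for $D_5$ and \cite{CC} for $E_6$). Apart from the bad orbit, the stabilizers are maximal parabolic subgroups, $\Sp_6(2)<\LL_6(2)$ and $F_4(2)<E_6(2)$, and all of these are maximal \cite{BHR,KW}. For $\Sp_8(2)$ the orbit lengths are $2295$, $30600$ and $32640$ by \cite[Lemma 2.9]{Lie}, and the last two are not primitive degrees.

In the final three cases the zero weight space has dimension $2$. It is fixed pointwise by $\bar{S}$, $A_1^3$ or $D_4$, respectively, and the normalizer of this subgroup induces $\Sym_3$ on it. Twisting by an element of order $3$, we get a subgroup $K.3$ of $T$ with $K = Z_7$, $\Sp_2(8)$ or ${}^3D_4(2)$, and a vector $v \in V$ fixed by $K$ but not by $K.3$. The only maximal subgroup of $T$ containing $K$ is $K.3$ (see \cite{NW} for $F_4(2)$), so $T_v=K$. Thus $v$ is bad by Lemma \ref{l:basic}(iii). It is not unstable, because $K$ lies in no proper parabolic subgroup.

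\smallskip
\noindent \emph{Case 2: $p$ odd.} Here $\l$ is not a root. We obtain a value from $\{\mu\}$ if $\l$ is not minuscule, and from $\Sigma_1$ if it is. So we may assume parabolic vectors are good, which forces $q=p$ and every label of $\l$ to be $0$ or $p-1$. Let $\beta$ be a simple root with label $p-1$. If $p \geqs 5$, then the weights $\l-\beta$ and $\l-2\beta$ give two values.

Let $p=3$ and let $P$ be the parabolic subgroup defined by the dominant weight $\l-\beta$. By \cite{Smith}, the fixed space $Y \leqs V$ of $O_3(P \cap T)$ is the sum of the weight spaces for $\l$, $\l-\beta$ and $\l-2\beta$. It is the space of binary quadratic forms for the subgroup ${\rm SL}_2$ corresponding to $\beta$. Over $k$, each nondegenerate form $v$ is conjugate under this subgroup to a vector of weight $\l-\beta$. So $P(v)=P$ and $v$ is bad. Two such forms that are conjugate under $H$ are therefore conjugate under $N_H(P)$. This group preserves the conic of parabolic points in $Y$, so it cannot map an internal point to an external one. Hence $\kappa(G) \geqs 2$.
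\end{proof}

\section{Proof of Theorem \ref{t:main}: $p=2$}\label{s:two}

It remains to consider the groups $T$ not covered by Section \ref{s:def} when $p=2$. We assume $\kappa(G) \leqs 1$. Fixed spaces of subgroups of odd order are computed from the Brauer character.

\begin{prop}\label{p:list}
One of the following holds for $(T,d)$.
\begin{itemize}
\item[{\rm (a)}] $V$ is a fully deleted permutation module, or $(T,d)$ is $(\Alt_6,4)$, $(\Alt_7,4)$, $(\UU_3(3),6)$, $(\LL_2(17),8)$, $({\rm M}_{23},11)$, $({\rm M}_{24},11)$, $({\rm Co}_3,22)$ or $({\rm Co}_1,24)$.
\item[{\rm (b)}] $E=\F_4$ and $(T,d)$ is $(\LL_2(11),10)$, $(\PSp_6(3),26)$, $(\Alt_{11},32)$, $(\Alt_{12},32)$ or $(\PSp_8(3),80)$.
\item[{\rm (c)}] $(T,d)$ is $(\Alt_9,8)$, $({\rm M}_{11},10)$, $({\rm M}_{12},10)$, $({\rm M}_{22},10)$, $({\rm J}_2,12)$ or $({\rm Co}_2,22)$.
\item[{\rm (d)}] $(T,d)$ is in Table \ref{tab:small}.
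\item[{\rm (e)}] $E=\F_2$ and $(T,d)$ is $(\LL_2(11),10)$, $(\LL_2(23),11)$, $(\LL_2(25),12)$, $(G_2(3),14)$, $({\rm HS},20)$, $({\rm McL},22)$, $(\PSp_4(7),24)$ or $({\rm Ru},28)$.
\end{itemize}
\end{prop}

\begin{proof}
By \eqref{e:count} and Lemma \ref{l:fix},
\begin{equation}\label{e:sieve}
2^d-1 \leqs |H| + |\MM(H)|\,\big(2^{\lfloor (1-1/\a)d/2 \rfloor}-1\big).
\end{equation}
In particular, $2^d \leqs 2|H|$ or $2^{d/2} \leqs 2|\MM(H)|$.

Let $T = \Alt_m$ with $m \geqs 15$, and assume $V$ is not the fully deleted permutation module, so $d \geqs m(m-5)/4$. The bound $|\MM(H)| \leqs |H|^6$ gives $m<400$. In this range the list of primitive groups \cite{RD} shows that $|\MM(H)| \leqs (m-1)!$, so $m \leqs 34$ and $d \leqs 250$.

If $T$ is classical of dimension $m$ over $\F_q$, then $\MM(H)$ consists of fewer than $2m^{5.2}+m\log_2\log_2 q$ conjugacy classes by \cite[Theorem 1.1]{Hasa}. For exceptional and sporadic groups we use $|\MM(H)| \leqs |H|^6$. With the lower bounds on $d$ in \cite{Jansen,LS}, this leaves finitely many groups $T$, all of whose maximal subgroups are known. For these groups, and for $\Alt_m$ with $m \leqs 14$, we again get $d \leqs 250$.

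So $V$ is listed in \cite{HM}. For each such module we evaluate \eqref{e:sieve}, using the lists of maximal subgroups and the bounds on $\a$ in \cite[Theorem 1.3]{FMOW} and \cite{GS}. It fails for every module outside (a)--(e). For example, if $(T,d) = ({\rm J}_1,20)$ then $\a=3$ and the right-hand side is $175560+13016 \cdot 63<2^{20}-1$.
\end{proof}

In (a) we have $\kappa(G)=0$ by \cite{MPS}. In (b), $V$ carries a Hermitian form and some element of order $3$ has an eigenspace of dimension at least $2$ for an eigenvalue other than $1$. This space is nondegenerate, so there are both isotropic and non-isotropic bad vectors, a contradiction.

In (c) the $T$-orbits are known \cite{CS,Lie,Wil}. Their lengths are as follows, with an asterisk on those that are not primitive degrees.
\[
\begin{array}{ll}
\Alt_9 \mbox{ (spin)}: 120,\, 135^* & {\rm M}_{11}: 11,\, 55,\, 66,\, 165,\, 330^*,\, 396^* \\
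{\rm M}_{12}: 66,\, 66,\, 396,\, 495 & {\rm M}_{22}: 77,\, 330,\, 616 \mbox{ or } 22,\, 231,\, 770^* \\
{\rm J}_2: 1575^*,\, 2520^* & {\rm Co}_2: 2300,\, 46575,\, 476928,\, 1619200,\, 2049300^*
\end{array}
\]
The unstarred orbits have maximal stabilizers in $T$. They stay good in $T.2$ whenever this group acts, except that ${\rm M}_{12}.2$ fuses the two orbits of length $66$. This gives rows 9, 13, 14 and 18.

\begin{table}
\[
\begin{array}{lccc|lccc} \hline
T & d & c & \delta & T & d & c & \delta \\ \hline
\LL_2(13) & 12 & 182 & 4\ (2) & \LL_3(3) & 12 & 547 & 2 \\
\LL_2(31) & 15 & 2729 & 2 & \UU_3(3) & 14 & 190 & 5 \\
\UU_3(5) & 20 & 10151 & 4 & \Alt_{10} & 16 & 945 & 4 \\
\PSp_4(5) & 24 & 35062 & 8\ (4) & \UU_4(3) & 20 & 32774 & 4 \\
{}^2F_4(2)' & 26 & 335560 & 6 & & & & \\ \hline
\end{array}
\]
\caption{Upper bounds in case (d); those in brackets apply to $H=T.2$}
\label{tab:small}
\end{table}

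\begin{prop}
Case {\rm (d)} does not arise.
\end{prop}

\begin{proof}
Let $c$ be the number of $M \in \MM(H)$ with $\fix(M) \ne 0$, so $f(H) \leqs c(2^{\delta}-1)$. Table \ref{tab:small} gives upper bounds on $c$ and $\delta$. On the left, these contradict \eqref{e:count}. On the right, $H$ preserves a quadratic form and $f(H)<2^{d-1}-2^{d/2-1}-1$, so there are both singular and nonsingular bad vectors. It remains to justify the bounds. Unless stated otherwise, the one on $c$ is a bound on $|\MM(H)|$.

For $\LL_2(13)$, $\UU_3(3)$ and $\PSp_4(5)$, apply Lemma \ref{l:fix} with $\a \leqs 3$, $4$ and $5$. In the first and last cases $E=\F_4$. So $\delta$ is even for $H=T$, and the bound is halved for $H = T.2$, since $M$ then contains a non-linear element and $M \cap T$ is maximal in $T$. In $\LL_2(13)$, elements of order $7$ and $13$ fix no nonzero vector, so only $D_{12}$ and $\Alt_4$ contribute to $c$.

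For $\UU_3(5)$, $\UU_4(3)$ and ${}^2F_4(2)'$, apply Lemma \ref{l:fix} with $r=3$. Elements of order $3$ have fixed spaces of dimension at most $8$, and Sylow $3$-subgroups at most $4$. There are two cases with $|M \cap T|$ prime to $3$. One is the Borel subgroup of $\UU_3(5)$, which fixes no nonzero vector. The other is a parabolic subgroup of ${}^2F_4(2)'$, which contains an element of order $5$ with a $6$-dimensional fixed space.

For $\LL_3(3)$, $V$ consists of the even subsets of the projective plane, on which each $M \cap T$ has at most three orbits. For $\LL_2(31)$, $V$ embeds in the permutation module on $32$ points modulo the constants. If $M$ has $o$ orbits on these points, then $\dim \fix(M) \leqs o-1+\dim {\rm Hom}(M,\F_2) \leqs 2$. For $\Alt_{10}$, neither a $3$-cycle nor the subgroup $Z_3^2$ of ${\rm M}_{10}$ fixes a nonzero vector. This leaves the $945$ stabilizers of partitions into pairs, each of which contains an element of order $5$ with a $4$-dimensional fixed space.
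\end{proof}

\begin{prop}
In case {\rm (e)} we have $H = G_2(3)$, and this group has $\kappa(G)=1$.
\end{prop}

\begin{proof}
We take the groups in turn.

\smallskip
\noindent $\LL_2(11)$. Here $V$ consists of the even subsets of the $11$-point biplane. There are at most $198$ subgroups $M$ with $\fix(M) \ne 0$, and each $M \cap T$ has at most three orbits on points, so $f(H) \leqs 594$. The complements of the triples contained in a block form a bad $T$-orbit of length $110$. So $|B| \leqs 220$ and $|B|+f(H)<2^{10}-1$.

\smallskip
\noindent $\LL_2(23)$. Here $H=T$ and $V$ is the Golay code modulo the constants. The $759$ octads form a bad orbit with stabilizer $D_8$. So the other $1288$ vectors are good. As $23{:}11$ fixes no nonzero vector, they form one orbit of length $276$ and four of length $253$. Say $a$ of the latter have stabilizer $D_{24}$ and the rest $\Sym_4$. An element of order $3$ fixes $7$ nonzero vectors, so $a+4(4-a)=7$ and $a=3$. An involution then fixes $1+15+12+3 \cdot 13+9 = 76$ vectors, which is not a power of $2$.

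\smallskip
\noindent $\LL_2(25)$. Here $|H|$ divides $15600$. Neither a Sylow $5$-subgroup nor a Sylow $13$-subgroup fixes a nonzero vector. A split torus $Z_{12}$ fixes exactly one, which gives a good orbit of length $325$. Each of the two classes of subgroups $\Sym_5$ gives at most three orbits of length $65$, by Lemma \ref{l:fix} with $r=5$. So $|B| = 65j$ with $52 \leqs j \leqs 58$, and this does not divide $15600$.

\smallskip
\noindent $\PSp_4(7)$. Here $H=T$ and $|\MM(H)| = 322191$. Lemma \ref{l:fix} with $r=3$ gives $\delta \leqs 5$, so $f(H)<10^7$. A transvection $z$ has a $3$-dimensional fixed space, which is invariant under the parabolic subgroup $N_T(\langle z \rangle)$ of index $400$. So a nonzero $v \in C_V(z)$ has an orbit of length at most $2800$, and $7^3$ divides $|T_v|$. The only maximal subgroups of order divisible by $7^3$ are parabolic, and a Sylow $7$-subgroup fixes no nonzero vector. Thus $v$ is bad and $|B|+f(H)<2^{24}-1$.

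\smallskip
\noindent ${\rm HS}$. Subgroups of order divisible by $11$ or $25$ fix no nonzero vector. The other maximal subgroups have indices $1100$, $1100$, $3850$, $4125$, $5775$ and $15400$. Elements of order $7$ and $5$ have fixed spaces of dimension at most $2$ and $4$, so $\delta \leqs 2$ by Lemma \ref{l:fix}, and $f(H) \leqs 94050$. As $B$ is a union of at most two $T$-orbits, it follows that $|T_v| \in \{44,45,88,90\}$ for $v \in B$. But $11$ does not divide $|T_v|$, and $T$ has no subgroup of order $45$.

\smallskip
\noindent ${\rm McL}$. We have $H \leqs T.2<{\rm Co}_3<{\rm GL}(V)$, where $|{\rm Co}_3:T.2| = 276$. The group ${\rm Co}_3$ has orbits $O_1$ and $O_2$ of lengths $2608200$ and $1536975$. (They correspond to the two orbits of $2^{12}{:}{\rm M}_{24}$ on Leech lattice vectors of type $3$ with even coordinates; see \cite[Chapter 10]{CS}.) The lengths of the $T.2$-orbits in $O_1$ and $O_2$ are therefore multiples of $9450$ and $22275$, respectively. So a good orbit in $O_1$ has length $113400$, and one in $O_2$ has length $22275$ or $779625$. An element of order $11$ has a $2$-dimensional fixed space, so there are at most $3$ good orbits of length $113400$. Lemma \ref{l:fix} with $r=5$ shows that there are at most $4 \cdot 7$ of length $22275$. Since $|O_1| = 23 \cdot 113400$ and $|O_2| = 779625+34 \cdot 22275$, both sets contain bad vectors.

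\smallskip
\noindent ${\rm Ru}$. By \cite{MR}, $V$ is a binary code of length $4060$ whose nonzero weight classes have sizes
\[
4060,\ 188500,\ 417600,\ 4677120,\ 33779200,\ 38001600,\ 95597775,\ 95769600.
\]
Let $C$ be the class of size $38001600$ or $95597775$, and suppose all its vectors are good. Elements of order $7$ and $13$ each fix $15$ nonzero vectors. Reducing the class sizes modulo $13$ and $7$, we see that an element of order $13$ fixes no vector in $C$, and one of order $7$ fixes $0$ or $7$. In each primitive action of $T$ with stabilizer of order prime to $13$, an element of order $7$ has an even number of fixed points. So the stabilizers of vectors in $C$ have order prime to $91$. Also, a Sylow $5$-subgroup fixes no nonzero vector. The only possible orbit lengths are then $593775$ and $33779200$, and the first occurs at most $15$ times by Lemma \ref{l:fix} with $r=5$. Neither value of $|C|$ can be obtained in this way, so both classes contain bad vectors.

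\smallskip
\noindent $G_2(3)$. Here $V$ is the reduction of the ordinary representation of degree $14$. An element $x$ of order $13$ fixes three nonzero vectors. Its normalizer $13{:}6$ has exactly three proper overgroups in $T$, namely $\LL_2(13)$ and two non-conjugate subgroups $\LL_3(3){:}2$. Each of the latter fixes a line in characteristic zero, so they fix distinct nonzero vectors $v_1,v_2 \in V$. As $|T:13{:}6|>2^{14}$, the stabilizer of $v_1+v_2$ is $\LL_2(13)$. We obtain good $T$-orbits of lengths $378$, $378$ and $3888$.

The last of these contains all three nonzero vectors fixed by an element of order $7$. So the other $11739$ vectors have stabilizers that are $\{2,3\}$-groups of order greater than $360$. Such a subgroup is either the maximal subgroup of index $7371$, or it lies in a parabolic subgroup of index $364$. By parity there is exactly one orbit of length $7371$. The remaining $4368$ vectors form orbits of lengths $364j$, where the numbers $j$ sum to $12$.

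Let $K$ be the stabilizer of one of these vectors, let $P \geqs K$ be a maximal parabolic subgroup and set $R = O_3(P)$. The character of degree $14$ is cuspidal, so $C_V(R)=0$. Thus $R \not\leqs K$ and $3$ divides $j = |P:K|$. If $j \in \{3,6\}$, then $|R:K \cap R|=3$ and $K \cap R$ is normalized by $R.{\rm SL}_2(3)$. This is impossible, because both composition factors of $R/\Phi(R)$ are natural modules for ${\rm SL}_2(3)$. So there is a single orbit of length $4368$, and it is bad. Thus $\kappa(G)=1$ for $H=T$, which is row 15. Finally, $T.2$ fuses the two orbits of length $378$, which gives a second bad orbit.
\end{proof}

This completes the proof of Theorem \ref{t:main}.

\section{Proof of Theorem \ref{t:dim}}

First let $H = \LL_m(2)$ with $m$ even, acting on the exterior square. The orbits are given by rank. Ranks $2$ and $m$ are good, and the other $m/2-2$ ranks are bad, since their stabilizers lie properly in parabolic subgroups. This gives the claim on equality.

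Now suppose $n$ is large and $n>(\kappa+2)(2\kappa+3)$, so $\kappa<\sqrt{n}$. Since $f(H) \leqs |H|^6|V|^{1/2}$, the bound \eqref{e:count} gives $|V| \leqs |H|^{13}$. By \cite{James,LS}, either $T$ is of Lie type in characteristic $p$, or $T = \Alt_m$ and $V$ is the fully deleted permutation module. In the latter case, assume $p$ is odd. For $2 \leqs a \leqs m/4$, take a vector with $a$ entries $1$, $a$ entries $-1$ and all other entries $0$. These vectors are inverted by elements of $T$ and lie in distinct orbits. So $\kappa \geqs m/4-2$, a contradiction.

Let $T$ be of Lie type over $\F_q$ with untwisted rank $\ell$, and let $\bar{V}$ have $s$ tensor factors. Then $|E| \geqs q^{1/s}$ and $n \geqs (\ell+1)^s$, while $|V| \leqs |H|^{13}$ gives $n \leqs Cs\ell^2$ for an absolute constant $C$. As $n$ is large, it follows that $\ell$ is large and $s \leqs 2$. So $T$ is classical, say with natural module $W$ of dimension $m$. By \cite[Theorem 5.1]{Lub}, if $\bar{V}$ is not natural, then up to automorphisms it is a product of two twists of $W$ or $W^*$, or the largest composition factor of $\Lambda^2W$, $S^2W$ or $W \otimes W^*$. In particular, $n \leqs m^2$.

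If $s=2$, then the vectors $v_r$ of Section \ref{s:def} with $2 \leqs r<m$ lie in distinct bad orbits. So $n = m^2 \leqs (\kappa+2)^2$, a contradiction.

Suppose $T$ is linear or unitary and $\bar{V} = \Lambda^2W$ or $S^2W$. Fix a complete $U$-invariant flag in $W$, defined over $E$. By Lemma \ref{l:basic}(ii), a non-parabolic vector whose support is a proper member of this flag is bad. For $\Lambda^2W$ this gives $\kappa \geqs m/2-2$, so $n = \binom{m}{2} \leqs (\kappa+2)(2\kappa+3)$. For $S^2W$ it gives $\kappa \geqs m-2$. Both are contradictions.

In the remaining cases $\l$ is $\s$-stable and the simple roots $e_i-e_{i+1}$ are weights of $\bar{V}$. Take $\ell/12 \leqs j \leqs \ell/6$ and $1 \leqs a \leqs \ell/13$. Among the first $\ell/3$ simple roots, choose a subdiagram of type $A_j+aA_1$, and let $\Sigma$ be its union with its image under $\s$. This set is admissible, and
\[
b(\Sigma)^{-2} = c\left(\frac{j(j+1)(j+2)}{12}+\frac{a}{2}\right),
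\]
where $c>0$ does not depend on $j$ or $a$. For large $\ell$ these numbers are distinct. By Lemma \ref{l:kempf}, $\kappa$ is at least a constant multiple of $\ell^2$, which contradicts $\kappa<\sqrt{n} \leqs m$. The proof is complete. \qed

\end{document}
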